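\documentclass[reqno,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Refined Alterations via Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the alteration theorem of Guo and Warnke: for suitable~$n$ and~$p$, every $k$-vertex set of the random graph~$G_{n,p}$ keeps most of its edges when all edges lying in copies of a fixed strictly $2$-balanced graph~$H$ are deleted.
We merge overlapping copies of~$H$ into components, and count the possible components by comparison with a slightly denser random graph, as one counts lattice animals in percolation theory.
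The only tools are Harris' inequality and the Chernoff bound.
\end{abstract}

\section{Introduction}\label{sec:intro}
Alteration is a standard way to construct $H$-free graphs without large independent sets: one samples the binomial random graph~$G_{n,p}$, and then destroys its $H$-copies by deleting edges.
In~1961 Erd\H{o}s~\cite{E} did this for triangles, choosing the deleted edges greedily.
In~1995 Krivelevich~\cite{Kr} treated general~$H$, deleting a maximal family of edge-disjoint $H$-copies.
In~2019 Guo and Warnke~\cite{GW} showed that no choice is needed, since for strictly $2$-balanced~$H$ one can afford to delete \emph{every} edge that lies in an $H$-copy.
This freedom matters in online settings, and it allowed them to extend bounds on Ramsey games due to Conlon, Fox, Grinshpun and He~\cite{CFGH} and Fox, He and Wigderson~\cite{FHW} beyond triangles.

In this note we derive the Guo--Warnke theorem from a single estimate on clusters of overlapping $H$-copies (see Section~\ref{sec:proof}).
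The argument gives explicit constants, and applies equally to hypergraphs (see Section~\ref{sec:ext}).

\subsection{The alteration theorem}
Write~$v_F$ and~$e_F$ for the numbers of vertices and edges of a graph~$F$.
Let $d_2(F):=(e_F-1)/(v_F-2)$ if~$v_F\ge 3$, let $d_2(K_2):=1/2$, and let $d_2(F):=0$ otherwise.
Set $m_2(H):=\max_{F\subseteq H}d_2(F)$, and call~$H$ \emph{strictly $2$-balanced} if $m_2(F)<m_2(H)$ for every~$F\subsetneq H$.
Given a vertex set~$K$, let~$X_K$ count the edges of~$G_{n,p}[K]$, and let~$Y_K$ count those among them that belong to an $H$-copy of~$G_{n,p}$.
Logarithms are natural, and \emph{whp} means with probability~$1-o(1)$ as~$k\to\infty$.

\begin{theorem}[Guo and Warnke~{\cite[Theorem~1]{GW}}]\label{thm:main}
Fix a strictly $2$-balanced graph~$H$ and~$\delta>0$.
There is $C_0=C_0(\delta,H)>0$, and for each~$C\ge C_0$ there is $c_0=c_0(C,\delta,H)>0$, such that the following is true for each~$0<c\le c_0$.
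If $n:=\lfloor c(k/\log k)^{m_2(H)}\rfloor$ and $p:=C(\log k)/k$, then whp every $k$-vertex set~$K$ of~$G_{n,p}$ has
\[
Y_K\le\delta\tbinom k2p\qquad\text{and}\qquad X_K\ge(1-\delta)\tbinom k2p .
\]
\end{theorem}

The substance of Theorem~\ref{thm:main} is the bound on~$Y_K$, and the obstacle is that $H$-copies overlap.
The proof in~\cite{GW}, which is the only earlier one we know of, sorts the overlaps by type.
It bounds~$Y_K$ in terms of three maximum edge-disjoint families (of copies with two vertices in~$K$, of copies with more vertices in~$K$, and of overlapping pairs of copies) and the largest number of $H$-copies through an edge.
Each of these four quantities needs a tail estimate, and the last one is derived from a fifth, for the number of copies through two edges.
We need none of them: we work with whole components of overlapping copies, which are edge-disjoint by definition.

Our ingredients have been used before for other purposes.
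Clusters of overlapping copies are central in lower bounds for random Ramsey thresholds; see Nenadov and Steger~\cite{NS}, Nenadov, Person, \v{S}kori\'c and Steger~\cite{NPSS}, and Kuperwasser and Samotij~\cite{KS}.
From that line of work we take the cut-off at logarithmic size and the two-case computation~\eqref{eq:cross} below.
There the clusters are counted by encoding an exploration process.
We avoid the encoding by adapting a classical percolation argument for counting lattice animals, see Kesten~\cite[Chapter~5]{Ke}.
The use of Harris' inequality to exclude unwanted copies is also standard (see, e.g.,~\cite{DK}), and our final union bound~\eqref{eq:tail} is a weighted form of the disjointness lemma of Erd\H{o}s and Tetali~\cite{ET}, which underlies both~\cite{Kr} and~\cite{GW}.
Our contribution is to combine these ideas into a proof of Theorem~\ref{thm:main}.

\section{Proof of the alteration theorem}\label{sec:proof}
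The edges counted by~$Y_K$ lie in edge-disjoint components of overlapping $H$-copies, so we would like a union bound over families of such components.
For this we must know that few candidate components contain a given edge~$f$.
The idea is to look at~$G_{n,q}$, where~$q$ is a large constant multiple of~$p$.
In that graph, each small candidate~$Q$ is exactly the component of~$f$ with probability at least~$(q/2)^{|Q|}$.
Since~$f$ lies in at most one component, these probabilities sum to at most~$q$, which is all the counting we need.

We use two textbook inequalities.
\emph{Harris' inequality}~\cite{H} says that decreasing events $\cD_1,\dots,\cD_t$ in a binomial random (hyper)graph, i.e., events preserved by deleting edges, satisfy $\Pr(\bigcap_i\cD_i)\ge\prod_i\Pr(\cD_i)$.
The \emph{Chernoff bound}~\cite[Theorem~2.1]{JLR} says that a binomial variable~$X$ of mean~$\mu$ satisfies $\Pr(X\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}$ for~$\delta\ge0$.

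\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that~$\delta\le1$ and that~$k$ is large.
We may also assume~$m:=m_2(H)>1$, as otherwise $c\le1$ gives~$n<k$ and there is nothing to prove.
By strict $2$-balancedness, the maximum defining~$m$ is attained only at~$F=H$.
Hence~$H$ has no isolated vertices, $e_H\ge3$, and
\begin{equation}\label{eq:bal}
e_H-1=m(v_H-2),\qquad e_H-e_J>m(v_H-v_J)\quad\text{for all $J\subsetneq H$ with $e_J\ge2$},
\end{equation}
where the inequality is a rearrangement of $e_J-1<m(v_J-2)$.
Set
\[
a:=e^{3/\delta},\qquad C_0:=\frac{5m}{\delta^2},\qquad c_0:=\frac{(2a^2C)^{-m}}{4v_H^2},\qquad q:=2a^2p,\qquad \mu:=\tbinom k2p .
\]
For~$C\ge C_0$ and~$0<c\le c_0$ we then have
\begin{equation}\label{eq:par}
nq^m\le\frac1{4v_H^2}\qquad\text{and}\qquad \tbinom nk e^{-\delta^2\mu/2}\le k^{mk-5m(k-1)/4}=o(1).
\end{equation}
Each~$X_K$ is binomial with mean~$\mu$, so the bound on~$X_K$ follows from the Chernoff bound and~\eqref{eq:par}.

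For the bound on~$Y_K$ we identify subgraphs of~$K_n$ with their edge-sets.
An $H$-copy \emph{crosses} an edge-set~$Q$ if it has both an edge in~$Q$ and an edge outside~$Q$.
A \emph{cluster} is an edge-set that can be grown from one $H$-copy of~$K_n$ by adding crossing $H$-copies one at a time (possibly none).
An \emph{$H$-component} of a graph~$G$ is a cluster~$Q\subseteq G$ that no $H$-copy of~$G$ crosses.
In other words, the $H$-components are the non-trivial connected components of the hypergraph on~$E(G)$ whose hyperedges are the $H$-copies of~$G$.
They therefore partition the edges of~$G$ that lie in $H$-copies.

Call a cluster~$Q$ \emph{small} if $|Q|\le\log n+e_H$, and let~$\cQ_f$ be the set of small clusters containing the edge~$f$.

\begin{claim}\label{cl:main}
Every edge~$f$ of~$K_n$ satisfies $\sum_{Q\in\cQ_f}(ap)^{|Q|}\le 2p$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:main}]
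Fix~$Q\in\cQ_f$.
For~$g\in Q$, let~$\cD_g$ be the event that no $H$-copy of~$Q\cup G_{n,q}$ contains~$g$ and crosses~$Q$.
Consider the $H$-copies~$H'$ of~$K_n$ that contain~$g$ and cross~$Q$.
At most~$v_H^2n^{v_H-2}$ of them have~$H'\cap Q=\{g\}$.
For each of the others, $H'\cap Q$ corresponds to a subgraph~$J\subsetneq H$ with~$e_J\ge2$ and no isolated vertices.
As~$Q$ spans at most~$2|Q|$ vertices, each~$J$ arises from at most~$(2|Q|)^{v_J}n^{v_H-v_J}$ copies.
Thus
\begin{equation}\label{eq:cross}
\Pr(\neg\cD_g)\;\le\; v_H^2n^{v_H-2}q^{e_H-1}+\sum_{J\subsetneq H:\,e_J\ge2}(2|Q|)^{v_J}n^{v_H-v_J}q^{e_H-e_J}\;\le\;\frac12 .
\end{equation}
Indeed, by~\eqref{eq:bal} and~\eqref{eq:par} the first term equals $v_H^2(nq^m)^{v_H-2}\le1/4$.
The sum is~$o(1)$ uniformly in~$Q$, because $|Q|=O(\log k)$, while $n\le q^{-m}$ and~\eqref{eq:bal} show that $n^{v_H-v_J}q^{e_H-e_J}$ is at most a fixed positive power of~$q=k^{-1+o(1)}$.

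The events~$\cD_g$ are decreasing, and depend only on the edges outside~$Q$.
So Harris' inequality gives
\[
\Pr(\text{$Q$ is an $H$-component of $G_{n,q}$})
=q^{|Q|}\,\Pr\Bigl(\bigcap_{g\in Q}\cD_g\Bigr)
\ge(q/2)^{|Q|}=(a^2p)^{|Q|}\ge a^2(ap)^{|Q|}.
\]
As~$Q$ ranges over~$\cQ_f$, the events on the left are mutually exclusive, and each implies~$f\in G_{n,q}$.
Their probabilities thus sum to at most~$q=2a^2p$, which proves the claim.
\end{proof}

We now return to~$G_{n,p}$, and first rule out the event~$\cL$ that it has an $H$-component with more than~$\log n$ edges.
Stopping the growth of such a component as soon as it exceeds~$\log n$ edges, we find a small cluster~$Q\subseteq G_{n,p}$ with~$|Q|>\log n$.
By Claim~\ref{cl:main} and~$a\ge e^3$,
\begin{equation}\label{eq:large}
\Pr(\cL)\;\le\;\sum_{f}\ \sum_{Q\in\cQ_f:\,|Q|>\log n}p^{|Q|}\;\le\;\tbinom n2\cdot 2p\cdot a^{-\log n}\;\le\;1/n=o(1).
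\end{equation}

Next fix a $k$-vertex set~$K$, and let~$\cQ_K$ be the union of the~$\cQ_f$ over all pairs~$f$ inside~$K$.
Suppose that~$Y_K\ge\delta\mu$ and that~$\cL$ fails.
Then the $H$-components with an edge inside~$K$ form a family~$\cF\subseteq\cQ_K$ of edge-disjoint clusters, with at least~$\delta\mu$ edges in total.
Any given family of this kind is contained in~$G_{n,p}$ with probability $\prod_{Q\in\cF}p^{|Q|}\le a^{-\delta\mu}\prod_{Q\in\cF}(ap)^{|Q|}$.
Summing over~$\cF$ and applying Claim~\ref{cl:main}, we obtain
\begin{equation}\label{eq:tail}
\Pr(Y_K\ge\delta\mu\text{ and }\neg\cL)
\le a^{-\delta\mu}\prod_{Q\in\cQ_K}\bigl(1+(ap)^{|Q|}\bigr)
\le a^{-\delta\mu}\exp\Bigl(\tbinom k2\cdot2p\Bigr)=e^{-\mu}.
\end{equation}
Hence the probability that~$Y_K\ge\delta\mu$ for some~$K$ is at most $\Pr(\cL)+\binom nke^{-\mu}$, which is~$o(1)$ by~\eqref{eq:large} and~\eqref{eq:par}.
\end{proof}

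\section{Extensions}\label{sec:ext}
The set~$K$ entered~\eqref{eq:tail} only through the number of pairs inside it, and it did not matter that edges have two vertices.
We record what the argument gives for the binomial random $r$-uniform hypergraph~$G^{(r)}_{n,p}$ with~$r\ge2$.
An $r$-uniform hypergraph~$H$ with~$e_H\ge2$ is \emph{strictly $r$-balanced} if $m:=(e_H-1)/(v_H-r)$ exceeds both~$1/r$ and $(e_J-1)/(v_J-r)$ for all~$J\subsetneq H$ with~$v_J>r$.
Define $H$-components and the event~$\cL$ as before.
For a collection~$S$ of $r$-element vertex sets, let~$Z_S$ be the total number of edges in those $H$-components of~$G^{(r)}_{n,p}$ that have an edge in~$S$.

\begin{theorem}\label{thm:general}
Let~$H$ be strictly $r$-balanced, with~$e_H\ge2$ and~$m$ as above.
Suppose that $n\ge n_0(H)$, $a\ge e^{r+1}$ and $n(2a^2p)^m\le1/(4v_H^r)$.
Then~$\Pr(\cL)\le1/n$, and all~$S$ and~$x\ge0$ satisfy
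\[
\Pr(Z_S\ge x\text{ and }\neg\cL)\le a^{-x}e^{2|S|p}.
\]
\end{theorem}

\begin{proof}
Again~$H$ has no isolated vertices, and~\eqref{eq:bal} holds with~$v_H-r$ in place of~$v_H-2$.
Let~$q:=2a^2p$.
In~\eqref{eq:cross} the first term becomes $v_H^r(nq^m)^{v_H-r}\le1/4$, and~$2|Q|$ becomes~$r|Q|$.
Since $|Q|=O(\log n)$ and~$q\le n^{-1/m}$, the sum is at most~$1/4$ for~$n\ge n_0(H)$.
So Claim~\ref{cl:main} remains true.
Now~\eqref{eq:large} reads $\Pr(\cL)\le\binom nr\cdot2p\cdot a^{-\log n}\le1/n$, and the tail bound is~\eqref{eq:tail} with~$x$ in place of~$\delta\mu$ and $\bigcup_{f\in S}\cQ_f$ in place of~$\cQ_K$.
\end{proof}

This also yields the hypergraph form of Theorem~\ref{thm:main} from~\cite[Section~4]{GW}.
Fix~$1\le s\le r-1$ and~$C,\delta>0$, and take $n:=\lfloor c(k^s/\log k)^m\rfloor$ and $p:=C(\log k)/k^s$ with~$c\le 1$.
Then $\binom nk\le k^{rmk}$ and $\mu:=\binom krp\ge Cr^{-r}k\log k$.
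Choose~$a\ge e^{r+1}$ with $\delta\log a\ge2+2r^{r+1}m/C$, and then~$c$ small enough for Theorem~\ref{thm:general} to apply.
With~$S=\binom Kr$ we have~$Y_K\le Z_S$, so that $\Pr(Y_K\ge\delta\mu\text{ and }\neg\cL)\le k^{-2rmk}$.
Thus, for any fixed~$C>0$, whp~$Y_K\le\delta\mu$ for all $k$-vertex sets~$K$.
A large~$C$ is needed only for the bound~$X_K\ge(1-\delta)\mu$, which follows from the Chernoff bound once $C\ge4r^{r+1}m/\delta^2$.

\end{document}
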